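\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\title[Greek letter elements of large height]{Greek letter elements of large height at a fixed odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first $p-1$ members of every Greek letter family are non-zero in the Adams--Novikov $E_2$-term at every odd prime $p$. We also prove that $\alpha^{(n)}_t \ne 0$ whenever $2nt \le p^{n-5}$. Thus, for fixed $p$ and $t$, the element $\alpha^{(n)}_t$ is non-zero at all but finitely many heights $n$. The proofs use restriction to finite infinitesimal groups of coordinate changes.
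\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $p$ be an odd prime. For a $BP_*BP$-comodule $M$, write
$$ H^*(M) = \Ext^*_{BP_*BP}(BP_*,M), $$
so that $H^*(BP_*)$ is the Adams--Novikov $E_2$-term for the sphere. Put $v_0 = p$ and $I_k = (v_0, \ldots, v_{k-1})$. Multiplication by $v_k$ on $BP_*/I_k$ gives a connecting homomorphism
$$ \delta_k : H^q(BP_*/I_{k+1}) \rightarrow H^{q+1}(BP_*/I_k). $$
The Greek letter elements of Miller, Ravenel and Wilson \cite{MRW} are the classes
$$ \alpha^{(n)}_t = \delta_0 \delta_1 \cdots \delta_{n-1}(v_n^t) \in H^n(BP_*), \qquad t \ge 1. $$
For $n = 1,2,3$ these are $\alpha_t$, $\beta_t$ and $\gamma_t$, all of which are non-zero \cite{MRW}. The case of $\gamma_1$ had been a problem in its own right, solved by Thomas--Zahler \cite{TZ} and Oka--Toda \cite{OT}.

The construction does not show that $\alpha^{(n)}_t$ is non-zero, and this question has remained open for general $n$. The results known to us for $n \ge 4$ require the prime to be large relative to the height. They therefore reach only finitely many families at any one prime. Here we fix the prime and allow the height to be arbitrary. Our first theorem settles the question for the initial members of every family.

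\begin{thm}\label{thm:first}
Let $n \ge 3$, and let $t = a+bp$ with $0 \le b < a \le p-1$. Then
$$ \beta_1^k \, \alpha^{(n)}_t \ne 0 \qquad \text{for all $k \ge 0$.} $$
In particular, $\alpha^{(n)}_1, \ldots, \alpha^{(n)}_{p-1}$ are non-zero at every height and every odd prime.
\end{thm}

Our second theorem treats all indices up to a bound which grows exponentially with the height.

\begin{thm}\label{thm:main}
If $t \ge 1$ and $2nt \le p^{n-5}$, then $\alpha^{(n)}_t \ne 0$. In particular, for every odd prime $p$ and every $t \ge 1$, the element $\alpha^{(n)}_t$ is non-zero for all but finitely many $n$.
\end{thm}

If the last two connecting homomorphisms are omitted, no upper bound on $t$ is needed. Define
$$ \chi^{(n)}_t = \delta_2 \cdots \delta_{n-1}(v_n^t) \in H^{n-2}(BP_*/(p,v_1)). $$

\begin{thm}\label{thm:modI2}
If $n \ge 3$ and $p^2 \nmid t$, then $\chi^{(n)}_t \ne 0$.
\end{thm}

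\begin{rmk}
The closest earlier result is due to Tanabe \cite{Tanabe}, who treated $1 \le t \le p-1$ when $p \ge n$. For $n < p$, many Greek letter elements are detected by the Thom reduction; see Wang--Zheng \cite{WZ}. Kato, Shimomura and Shimomura \cite{KSS} obtain the whole $n$th family in the $E(n)$-local sphere when $n \ge 3$ and $n^2 \le 2p-1$, and when $(p,n) = (7,4)$. None of these results is used below.

We do not settle the question for all pairs $(n,t)$: at a given height, Theorems~\ref{thm:first} and \ref{thm:main} cover finitely many $t$. Our results concern the $E_2$-term, and make no assertion about survival to homotopy.
\end{rmk}

The usual difficulty is to exclude differentials in the chromatic spectral sequence, whose sources involve the cohomology of all the lower Morava stabilizer groups. We work modulo $(p,v_1)$ and restrict to a finite infinitesimal group of coordinate changes. Such a group acts freely on each stratum of finite height, so the terms of the chromatic resolution become acyclic. Only one differential remains, and a residue calculation excludes it. We then deal with $\delta_1$ and $\delta_0$ directly. The indices missed by this argument are reached by an operator which lowers the height by one.

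Several ingredients are familiar. The chromatic resolution is that of \cite{MRW}. Restriction to $\FF_p[t_1]/(t_1^p)$ is a standard tool for studying $b_{10}$-periodicity; see Belmont \cite{Belmont}. The height-lowering operator is modeled on the Hopf invariant, and the estimate behind it on the instability condition of Bendersky, Curtis and Miller \cite{BCM}.

\medskip
\noindent
{\bf Organization of the paper.}

In Section~\ref{sec:cobar} we fix cochain representatives for the Greek letter elements.

In Section~\ref{sec:group} we construct the finite groups, and show that the terms of the chromatic resolution are acyclic for them.

In Section~\ref{sec:residue} we carry out the residue calculation and prove a quantitative form of Theorem~\ref{thm:modI2}.

In Section~\ref{sec:first} we prove Theorem~\ref{thm:first}.

In Section~\ref{sec:last} we detect $\alpha^{(n)}_t$ by means of $\chi^{(n)}_{t-1}$.

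In Section~\ref{sec:unstable} we prove the instability estimate.

In Section~\ref{sec:lower} we construct the height-lowering operators and prove Theorem~\ref{thm:main}.

\section{The cobar complex}\label{sec:cobar}

Throughout, $p$ is odd and $n \ge 3$. We use the Hazewinkel generators and halve all internal degrees, so that $|v_i| = |t_i| = p^i-1$. Let $F$ be the universal $p$-typical formal group law, with logarithm $\sum \ell_i x^{p^i}$. Put $\ell_0 = t_0 = 1$, $t_i' = t_i \otimes 1$ and $t_i'' = 1 \otimes t_i$. We use the following formulas \cite[A2.1, A2.2]{Ravenel}:
\begin{gather}
p\ell_k = \sum_{0 \le i < k} \ell_i v_{k-i}^{p^i}, \qquad
\eta_R(\ell_k) = \sum_{0 \le i \le k} \ell_i t_{k-i}^{p^i}, \label{eq:log} \\
{\sum_{k \ge 0}}^F \Delta(t_k)x^{p^k} = {\sum_{i,j \ge 0}}^F t_i' (t_j'')^{p^i} x^{p^{i+j}}, \label{eq:coprod} \\
{\sum_{i \ge 0,\, j \ge 1}}^{F} t_i \, \eta_R(v_j)^{p^i} x^{p^{i+j}} \equiv
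{\sum_{i \ge 1,\, j \ge 0}}^{F} v_i t_j^{p^i} x^{p^{i+j}} \mod p. \label{eq:unit}
\end{gather}
They show that $p^k\ell_k$ is integral. They also show that $\eta_R(v_k) - v_k$ and $\Delta(t_k)$ involve only the $v_i$ with $i<k$ and the $t_i$ with $i \le k$. We call this property \emph{triangularity}. Finally, for $1 \le h < k$,
\begin{equation}\label{eq:topterm}
\eta_R(v_k) \equiv v_k + v_h t_{k-h}^{p^h} - v_h^{p^{k-h}} t_{k-h} + \cdots \mod I_h.
\end{equation}
The omitted terms involve no $t_i$ with $i \ge k-h$, and are absent if $k = h+1$.

Let $C^\bullet(M)$ be the unnormalized cobar complex, with differential $d = \sum (-1)^i d^i$, and put $C^\bullet = C^\bullet(BP_*)$. We write coefficients on the left. Thus $C^q$ is a polynomial ring over $BP_*$ on $q$ copies of the $t_i$, one copy for each \emph{slot}. Put $\partial_k = \partial/\partial v_k$.

A \emph{ladder} for $v_n^t$ is a sequence of homogeneous cochains $y_k \in C^{n-k}$, for $0 \le k \le n$, such that
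\begin{enumerate}
\item $y_n = v_n^t$, and $dy_{k+1} \equiv v_k y_k \mod I_k$;
\item $y_k$ involves only $v_1, \ldots, v_n$ and $t_1, \ldots, t_{n-k}$.
\end{enumerate}
Ladders exist by triangularity and (\ref{eq:topterm}). The cochain $y_0$ represents $\alpha^{(n)}_t$, and $y_2$ represents $\chi^{(n)}_t$.

\begin{lem}\label{lem:derivative}
If $p \nmid t$, then the cochains $t^{-1}\partial_n y_k$ form a ladder for $v_n^{t-1}$.
\end{lem}

\begin{proof}
By triangularity, $\partial_n$ commutes with $d$ on cochains which involve only generators of index at most $n$. It is also linear over $\ZZ_{(p)}[v_1, \ldots, v_{n-1}]$.
\end{proof}

Let $\mf{m} \subset C^\bullet$ be the cosimplicial ideal generated by $p$ and all the $v_i$ and $t_i$. We say that a class in $H^*(BP_*/I_k)$ \emph{vanishes modulo $\mf{m}^\nu$} if it maps to zero in the cohomology of $C^\bullet/(I_k + \mf{m}^\nu)$. There are short exact sequences
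\begin{equation}\label{eq:truncated}
0 \rightarrow \frac{C^\bullet}{I_k + \mf{m}^{\nu-1}} \xrightarrow{v_k}
\frac{C^\bullet}{I_k + \mf{m}^{\nu}} \rightarrow
\frac{C^\bullet}{I_{k+1} + \mf{m}^{\nu}} \rightarrow 0,
\end{equation}
whose connecting homomorphisms are compatible with $\delta_k$.

\section{A finite group of coordinate changes}\label{sec:group}

Put $A = BP_*/I_2 = \FF_p[v_2,v_3,\ldots]$, and let
$$ B(x,y) = \frac{(x+y)^p - x^p - y^p}{p}. $$

\begin{lem}\label{lem:fgl}
Modulo $I_2$ and $y^{p^2}$, we have
$$ x +_F y = x + y - v_2 B(x^p,y^p). $$
\end{lem}

\begin{proof}
Set $v_1 = 0$ and work over $\ZZ_{(p)}[v_2,v_3,\ldots]$. By (\ref{eq:log}), $\ell_1 = 0$, $\ell_2 = v_2/p$, and $p^{\lfloor k/2 \rfloor}\ell_k$ is integral. Hence the derivative of the logarithm is $1$ modulo $p$. It follows that $F(x,y) - x - y$ is, modulo $p$, a series in $x^p$ and $y^p$ which is divisible by $y^p$.

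Now set $y^{p^2} = 0$ and let $z = (x +_F y) -_F (x+y)$. Then $z^p$ is divisible by $p$, so $\log z \equiv z \mod p$. On the other hand,
$$ \log z = -\sum_{k \ge 2} \ell_k \sum_{0 < i < p^2} \binom{p^k}{i} x^{p^k-i}y^i. $$
The binomial coefficients are divisible by $p^{k-1}$, so only $k=2$ contributes modulo $p$. Thus $z \equiv -v_2B(x^p,y^p)$. Since $z^p \equiv 0$, we have $(x+y) +_F z \equiv x+y+z$.
\end{proof}

Work modulo $I_2$ and all the $t_i^{p^2}$, and write $w_k = \eta_R(v_k)$. By Lemma~\ref{lem:fgl}, formal addition of an element whose $p$th power vanishes is ordinary addition. Collecting the terms of (\ref{eq:coprod}) and (\ref{eq:unit}) with the same power of $x$ therefore gives
\begin{align}
\Delta(t_k) & = t_k' + t_k'' + t_1'(t_{k-1}'')^p - v_2 B\big((t'_{k-2})^p,(t''_{k-2})^p\big), \label{eq:smallcoprod} \\
v_k & = w_k + \sum_{i \ge 1} t_i w_{k-i}^{p^i} + w_2 c_{k-2}. \label{eq:smallunit}
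\end{align}
Here terms involving $t_i$ with $i<1$, or $w_i$ or $c_i$ with $i<2$, are omitted. The element $c_k$ is a homogeneous polynomial of degree $p$ in $w_k^p$ and the elements $(t_i w_{k-i}^{p^i})^p$, and it lies in the ideal generated by the latter. In particular,
\begin{equation}\label{eq:powers}
v_k^p = w_k^p + \sum_{i \ge 1} t_i^p w_{k-i}^{p^{i+1}}, \qquad v_k^{p^2} = w_k^{p^2}.
\end{equation}

Fix $j \ge 0$, and define
$$ T = \FF_p[t_1, \ldots, t_{j+2}]/(t_1^{p^2}, \ldots, t_j^{p^2}, t_{j+1}^p, t_{j+2}^p). $$
By (\ref{eq:smallcoprod}), $\FF_p[v_2] \otimes T$ is a Hopf algebra over $\FF_p[v_2]$, and $\Sigma = A \otimes T$ is a quotient Hopf algebroid of $BP_*BP$. We write $C^\bullet_\Sigma(M)$ for its cobar complex.

For a $\Sigma$-comodule $M$, let $S : M \rightarrow M$ take an element to the coefficient of the top monomial of $T$ in its coaction. The image of $S$ consists of invariants. Indeed, the product of $S$ with the operation dual to a non-constant monomial is zero for degree reasons. The degree $|S|$ of the top monomial satisfies
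\begin{equation}\label{eq:topdegree}
|S| < (p+1)p^{j+1} + (p^2-1)p^{j+1} \le \tfrac{4}{3}p^{j+3}.
\end{equation}

For $h \ge 2$, put
$$ N^h = A/(v_2^\infty, \ldots, v_{h-1}^\infty), \qquad M^h = v_h^{-1}N^h. $$
These comodules have bases of Laurent monomials. They form the chromatic resolution of $N^2 = A$ \cite{MRW}:
\begin{equation}\label{eq:chromatic}
0 \rightarrow N^h \rightarrow M^h \rightarrow N^{h+1} \rightarrow 0.
\end{equation}
The iterated connecting homomorphism takes the invariant
$$ \xi_t = \frac{v_n^t}{v_2 \cdots v_{n-1}} \in N^n $$
to $\chi^{(n)}_t$.

Give each $v_k$ \emph{weight} $1$, and give $t_i$ weight $1-p^i$. The differential of $C^\bullet_\Sigma$ does not decrease weight. Its weight-preserving part is obtained by deleting the last terms of (\ref{eq:smallcoprod}) and (\ref{eq:smallunit}). The resulting formulas define a finite unipotent group scheme $G = \operatorname{Spec} T$ over $\FF_p$, acting on $A$, $N^h$ and $M^h$.

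Fix an integer $e$, and let $\overline{C}^\bullet(M)$ be the quotient of $C^\bullet_\Sigma(M)$ by the span of the monomials of weight greater than $e$.

\begin{lem}\label{lem:acyclic}
Let $h \ge 2$.
\begin{enumerate}
\item The module $M^h$ is free over the group algebra of $G$.
\item The complex $\overline{C}^\bullet(M^h)$ is acyclic in positive degrees, and each of its $0$-cocycles is represented by an element of $S(M^h)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m \ge h+j+2$, the group $G$ acts freely on the spectrum of
$$ R = \FF_p[v_h^{\pm 1},v_{h+1}, \ldots, v_m], $$
where the lower $v_k$ are set to zero. Indeed, the equations $\sum_i t_i v_{k-i}^{p^i} = 0$ force $t_1, t_2, \ldots$ to vanish in turn. Hence $R$ is faithfully flat over $R^G$, and $R \otimes_{R^G} R \cong R \otimes T$ \cite[\S 12]{Mumford}. It follows that $H^q(G,R) = 0$ for $q > 0$.

Filter $M^h$ by the annihilators of the powers of $(v_2, \ldots, v_{h-1})$. The subquotients are sums of copies of the union of the rings $R$. Thus $M^h$ has no higher $G$-cohomology. The group algebra of $G$ is a local Frobenius algebra, so $M^h$ is injective, and hence free. This proves (1).

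By (1), the associated graded complex of $\overline{C}^\bullet(M^h)$ is acyclic in positive degrees. Its invariants lie in the image of the top class of the group algebra, which is the leading term of $S$. We may therefore remove the part of lowest weight from any cocycle by subtracting a coboundary or, in degree $0$, an element of $S(M^h)$. After finitely many steps the weight exceeds $e$.
\end{proof}

\section{Residues and the elements $\chi^{(n)}_t$}\label{sec:residue}

Given $t$, choose $j$ with $p^j \le t < p^{j+1}$, and put $r = j+2$. Let $\lambda : N^n \rightarrow \FF_p$ take an element to its coefficient of $\xi_t$.

\begin{lem}\label{lem:key}
If $p^2 \nmid t$, then $\lambda \circ S = 0$.
\end{lem}

\begin{proof}
Let $\xi \in N^n$, and choose $m \ge n+r$ so that $\xi$ involves only $v_2, \ldots, v_m$. Put
$$ \phi_t = \frac{1}{v_n^{t+1}v_{n+1} \cdots v_m} \in \FF_p[v_2, \ldots, v_m]/(v_n^\infty, \ldots, v_m^\infty). $$
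Then $\lambda(\xi) = \Res(\xi\phi_t)$, where $\Res$ is the coefficient of $1/(v_2 \cdots v_m)$. The difference $v_k - w_k$ is nilpotent, and involves only the $t_i$ and variables of lower index. Since residues are invariant under translation, $\Res$ may be computed over $T$ in either the variables $v$ or the variables $w$. Applying $\lambda$ to the coaction of $\xi$ gives $\Res(\xi(w)\phi_t(v))$.

It therefore suffices to expand $\phi_t(v)$ in the $w_k$ and $t_i$, using (\ref{eq:smallunit}), and to show that the coefficient of the top monomial of $T$ is zero. Up to sign, this coefficient is obtained by applying first
$$ \prod_{i \le r} (\partial/\partial t_i)^{p-1} \qquad \text{and then} \qquad \prod_{i \le j} (\partial/\partial t_i^p)^{p-1}, $$
with the $w_k$ held constant.

Let $\mf{a}$ be the ideal generated by $v_n^{p^{j+1}}$ and the $v_l^p$ with $l > n$. It annihilates $\phi_t$ and all its derivatives. By (\ref{eq:powers}) and the description of $c_k$,
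\begin{equation}\label{eq:far}
w_{k-i}^{p^i} \in \mf{a} \quad (1 \le i \le r) \qquad \text{and} \qquad c_{k-2} \in \mf{a}, \qquad \text{for $k \ge n+r$.}
\end{equation}
Only generators of $\mf{a}$ of index less than $k$ are needed here.

By the chain rule, $\partial/\partial t_i$ acts as $\sum_k w_{k-i}^{p^i}\partial_k$. The terms with $k<n$ kill $\phi_t$, and so do those with $k \ge n+r$, by (\ref{eq:far}). Thus the first operator acts as a form of degree $r(p-1)$ in the $r$ commuting operators $\partial_n, \ldots, \partial_{n+r-1}$. As $\partial_k^p = 0$, the result is
$$ P(w) \cdot (\partial_n \cdots \partial_{n+r-1})^{p-1}\phi_t $$
for a polynomial $P$ independent of the $t_i$. If $p \nmid t$, this vanishes, because $p$ divides $(t+1) \cdots (t+p-1)$.

Suppose that $t = pt'$ with $p \nmid t'$, so that $j \ge 1$. The result is then
$$ \pm \frac{P(w)}{(v_n^p)^{t'+1} \, v_{n+1}^p \cdots v_{n+r-1}^p \cdot v_{n+r} \cdots v_m}. $$
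By (\ref{eq:far}), we may replace $v_{n+r}, \ldots, v_m$ successively by $w_{n+r}, \ldots, w_m$. By (\ref{eq:powers}), $\partial/\partial t_i^p$ acts on the remaining factors as
$$ \sum_{n \le k < n+r} v_{k-i}^{p^{i+1}} \, \partial/\partial v_k^p. $$
For $i \le j$ and $k \ge n+j$, the coefficient lies in $\mf{a}$. The second operator thus acts as a form of degree $j(p-1)$ in the $j$ derivatives $\partial/\partial v_k^p$ with $n \le k < n+j$. It is therefore divisible by $(\partial/\partial v_n^p)^{p-1}$. This operator gives zero, since $p \nmid t'$.
\end{proof}

The following proposition contains Theorem~\ref{thm:modI2}.

\begin{prop}\label{prop:modI2}
If $p^2 \nmid t$ and $\nu \ge 2(n-1)p^3t$, then $\chi^{(n)}_t$ has non-zero image in the cohomology of $C^\bullet_\Sigma(A)/\mf{m}^\nu$.
\end{prop}

\begin{proof}
Take $e = t-n+2$, the weight of $\xi_t$. The sequences (\ref{eq:chromatic}) remain exact on applying $\overline{C}^\bullet$. Suppose that $\chi^{(n)}_t$ is a coboundary in $\overline{C}^\bullet(A)$. By Lemma~\ref{lem:acyclic}(2), $\xi_t$ lifts to a $0$-cocycle of $\overline{C}^\bullet(M^{n-1})$. By the same lemma, $\xi_t$ lies in $S(N^n)$ modulo terms of weight greater than $e$. Applying $\lambda$ contradicts Lemma~\ref{lem:key}.

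Now consider a monomial of $C^{n-2}_\Sigma(A)$ of weight at most $e$. Its factors $t_i$ have total degree at most $(n-2)|S|$, so there are at most $(n-2)|S|/2$ of them. It has at most $e+(n-2)|S|$ factors $v_k$. By (\ref{eq:topdegree}), the total number of factors is less than $t + 2(n-2)p^{j+3} < \nu$. Hence $\mf{m}^\nu$ maps to zero in $\overline{C}^{n-2}(A)$, and the proposition follows.
\end{proof}

\section{The first members of each family}\label{sec:first}

In this section we restrict further, to $E = \FF_p[t_1]/(t_1^p)$. By (\ref{eq:smallunit}), its coaction is $\sum_{i<p} t_1^i D^i/i!$, where
$$ D = -\sum_{k \ge 3} v_{k-1}^p \partial_k. $$
The element $\beta_1$ is represented by
\begin{equation}\label{eq:beta1}
\tfrac{1}{p}\, d(t_1^p - v_1^{p-1}t_1) \equiv -B(t_1',t_1'') \mod I_2,
\end{equation}
where we use that $p$ is odd. It therefore restricts to a periodicity class in the cohomology of $E$. Multiplication by this class is injective in positive degrees, with any coefficients.

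For $h \ge 2$, let $\td{N}^h = BP_*/(p^\infty, v_1^\infty, \ldots, v_{h-1}^\infty)$. Division by $pv_1$ identifies $N^h$ with the annihilator of $I_2$ in $\td{N}^h$. Define a cocycle
$$ \sigma^{(h)}_t = d\left( v_1^{-1}\, d\left( \frac{v_h^t}{p^2 v_1 \cdots v_{h-1}} \right) \right) \in C^2(N^h), $$
where division by $v_1$ is performed monomial by monomial.

\begin{lem}\label{lem:sigma}
The connecting homomorphism $H^2(N^h) \rightarrow H^h(A)$ takes $\sigma^{(h)}_t$ to the reduction of $\pm\alpha^{(h)}_t$ modulo $I_2$.
\end{lem}

\begin{proof}
The class of $\sigma^{(h)}_t$ is obtained from $v_h^t/(pv_1 \cdots v_{h-1})$ by two connecting homomorphisms. The first comes from multiplication by $p$ on $\td{N}^h$, and the second from multiplication by $v_1$ on the kernel of $p$. By the $3 \times 3$ lemma, they anticommute with the chromatic connecting homomorphisms.

On $BP_*/p^\infty$, the first is the chromatic connecting homomorphism to $BP_*$, followed by reduction modulo $p$. On $BP_*/(p,v_1^\infty)$, the second is the chromatic connecting homomorphism to $BP_*/p$, followed by reduction modulo $v_1$. These two descriptions give the lemma.
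\end{proof}

Let $\lambda' : N^n \rightarrow \FF_p$ take an element to its coefficient of $\xi_t/v_2$.

\begin{lem}\label{lem:value}
If $\zeta \in N^n$ is the coefficient of $(t_1')^{p-1}t_1''$ in $\sigma^{(n)}_t$, then $\lambda'(\zeta) = \pm 1$.
\end{lem}

\begin{proof}
The cochains used to form $\sigma^{(n)}_t$ involve only generators of index at most $n$, and have degree at most $t$ in $v_n$. For such a cochain $f$, let $f_i$ be its coefficient of $v_n^t/(v_2^i v_3 \cdots v_{n-1})$, and put
$$ \rho(f) = f_1v_2 - f_2 \in C^\bullet(\td{N}^2). $$

The map $\rho$ commutes with $d^0$. Indeed, by triangularity, $d^0$ is compatible with taking the top coefficient in $v_n$, and then the residues in $v_{n-1}, \ldots, v_3$. Moreover, under translation of $v_2$, the pair $(v_2^{-1},-v_2^{-2})$ transforms like $(v_2,1)$, modulo poles of higher order. The map $\rho$ also commutes with the last coface, and with division by $v_1$.

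It remains to consider $d^1$ on $1$-cochains. Let $J$ be the ideal generated by $(t_1',t_1'')^{p+1}$ and all $t_k'$, $t_k''$ with $k \ge 2$. Modulo $J$, formula (\ref{eq:coprod}) becomes
$$ {\sum_{k \ge 1}}^F \Delta(t_k)x^{p^k} = t_1'x^p +_F t_1''x^p. $$
Thus $\Delta(t_k)$ is homogeneous of degree $p^{k-1}$ in $t_1',t_1''$, and vanishes for $k \ge 3$. The coefficients of $\Delta(t_1)$ and $\Delta(t_2)$ involve only $v_1$. Hence $\rho$ commutes with $d^1$ modulo $J$.

We conclude that $\rho(\sigma^{(n)}_t) \equiv \sigma^{(2)}_1 \mod J$. There are no non-zero coboundaries in $C^2(A)$ of degree $p(p-1)$. Lemma~\ref{lem:sigma} and (\ref{eq:beta1}) therefore give $\sigma^{(2)}_1 = \pm B(t_1',t_1'')$, whose coefficient of $(t_1')^{p-1}t_1''$ is $\pm 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We first show that $\lambda' \circ D^{p-1} = 0$. The operators $\partial_k$ and $v_k^p$ on $N^n$ commute with one another. Since $t = a+bp$, the functional $\lambda'$ vanishes on the image of each of
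$$ \partial_k \ (3 \le k < n), \qquad v_k^p \ (k > n), \qquad \partial_n^{p-a}, \qquad v_n^{p(b+1)}. $$
Consequently
$$ \lambda' \circ D^{p-1} = \lambda' \circ (v_{n-1}^p\partial_n + v_n^p\partial_{n+1})^{p-1}. $$
A non-zero term could use the first summand at most $p-a-1$ times, and the second at most $b$ times. As $b<a$, there is no such term.

For a $1$-cochain $f = \sum_{i<p} f_i t_1^i$ of $E$, the coefficient of $(t_1')^{p-1}t_1''$ in $df$ is $D^{p-1}f_1/(p-1)!$. Hence Lemma~\ref{lem:value} shows that $\sigma^{(n)}_t$ is non-zero in $H^2(E,N^n)$.

By Lemma~\ref{lem:acyclic}(1), each $M^h$ is acyclic for the subgroup $\operatorname{Spec} E$ of $G$. Therefore $H^2(E,N^n) \cong H^n(E,A)$. By Lemma~\ref{lem:sigma}, $\alpha^{(n)}_t$ has non-zero image in this group. Periodicity now shows that every $\beta_1^k\alpha^{(n)}_t$ is non-zero.
\end{proof}

\section{The last two connecting homomorphisms}\label{sec:last}

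Write $\tau = t_{n-1}$, and let $\tau_i$ be its copy in the $i$th slot. Let $\pr$ be the $\ZZ_{(p)}$-linear projection which retains the monomials that have total degree $p$ in the $\tau_i$, and are divisible neither by $v_1$ nor by any $\tau_i^p$. Each such monomial involves $\tau$ in at least two slots.

\begin{lem}\label{lem:cup}
There is a ladder for $v_n^t$ with
$$ \pr(y_0) \equiv -B(\tau_1,\tau_2) \cup \partial_n y_2 \mod I_2. $$
\end{lem}

\begin{proof}
Choose $y_n, \ldots, y_2$ from any ladder. By (\ref{eq:topterm}), $\tau$ enters $dy_2$ modulo $p$ only through the summand $v_1(\tau_1^p - v_1^{p^{n-1}-1}\tau_1)$ of $\eta_R(v_n)$. Expanding in powers of this summand and dividing by $v_1$, we may take
$$ y_1 = a_0 + a_1\tau_1^p + a_2. $$
Here $a_0$ and $a_1$ do not involve $\tau$, and
$$ a_1 \equiv d^0\partial_n y_2 \mod I_2, \qquad a_2 \in (v_1^2, v_1\tau_1^p). $$

We compute $\pr(dy_1) = p \cdot \pr(y_0)$ modulo $p^2$. By triangularity, $da_0$ involves $\tau$ only in the first slot, so $\pr(da_0) = 0$. Since $\eta_R(v_1) = v_1+pt_1$, every coface of $a_2$ lies in $(v_1,p^2,\tau_2^p)$. Every coface of $a_1\tau_1^p$ other than $d^1$ is divisible by $\tau_1^p$ or $\tau_2^p$. Finally, $d^1\tau_1 - \tau_1 - \tau_2$ does not involve $\tau$. Hence
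$$ \pr(y_0) \equiv -B(\tau_1,\tau_2) \cdot d^1d^0\partial_n y_2 \mod I_2. $$
Since $d^1d^0 = d^0d^0$, this is the asserted cup product.
\end{proof}

\begin{prop}\label{prop:direct}
Suppose that $p \nmid t$, that $p^2 \nmid t-1$, and that $2nt \le p^{n-4}$. Then $\alpha^{(n)}_t$ does not vanish modulo $\mf{m}^{p^{n-1}}$.
\end{prop}

\begin{proof}
Form $\Sigma$ for the index $t-1$, and put $\nu = p^{n-1}-p$. Then $j+2 < n-1$, and Proposition~\ref{prop:modI2} applies to $\chi^{(n)}_{t-1}$ and $\nu$.

By (\ref{eq:smallcoprod}), $\Sigma[\tau]/(\tau^p)$ is a quotient Hopf algebroid of $BP_*BP$ in which $\tau$ is primitive. Divide its cobar complex by the $\nu$th power of the ideal generated by the $v_k$ and $t_1, \ldots, t_{j+2}$. In (\ref{eq:smallunit}), $\tau$ occurs only multiplied by $p^{n-1}$st powers of the $w_k$, so it disappears from the right unit. The quotient is therefore the levelwise tensor product of $C^\bullet_\Sigma(A)/\mf{m}^\nu$ with the cobar complex of $\FF_p[\tau]/(\tau^p)$.

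Projection onto the summand of total degree $p$ in $\tau$ defines a cochain map out of $C^\bullet$ which kills $\mf{m}^{\nu+p}$. By Lemmas~\ref{lem:derivative} and \ref{lem:cup}, this map sends $\alpha^{(n)}_t$ to
$$ -t \, [B(\tau_1,\tau_2)] \cup \chi^{(n)}_{t-1}. $$
The class $[B(\tau_1,\tau_2)]$ is the polynomial generator of the cohomology of $\FF_p[\tau]/(\tau^p)$. The product is non-zero by Proposition~\ref{prop:modI2} and the K\"unneth theorem.
\end{proof}

\section{An instability estimate}\label{sec:unstable}

An element of $C^q$ is a function of a chain of strict isomorphisms
$$ F_0 \xleftarrow{h_1} F_1 \xleftarrow{h_2} \cdots \xleftarrow{h_q} F_q $$
of $p$-typical formal group laws. Over a torsion-free ring, the chain is determined by the logarithms of the $F_b$. Suppose that $g$ naturally assigns to each law $F$ a strictly isomorphic law $gF$. Define
\begin{align*}
(g^*f)(F_0, \ldots, F_q) & = f(gF_0, \ldots, gF_q), \\
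(\Pi_g f)(F_0, \ldots, F_{q-1}) & = \sum_{b=0}^{q-1} (-1)^b f(F_0, \ldots, F_b, gF_b, \ldots, gF_{q-1}).
\end{align*}
The prism operator $\Pi_g$ is $BP_*$-linear, and satisfies the usual identity
\begin{equation}\label{eq:prism}
d\Pi_g + \Pi_g d = g^* - 1.
\end{equation}

Adjoin a variable $s$ of degree $p-1$. Define $\psi F$ by requiring $x +_F sx^p$ to be an isomorphism $\psi F \rightarrow F$. On logarithms, $\psi$ is the affine map
\begin{equation}\label{eq:psi}
\ell_k \mapsto \ell_k + \ell_{k-1}s^{p^{k-1}}.
\end{equation}
Write $\Pi = \Pi_\psi$, and expand $\psi^* = \sum s^i\psi_i$ and $\Pi = \sum s^i\Pi_i$.

\begin{lem}\label{lem:unstable}
If $f \in C^q$ has degree $\kappa \le pi$, then $\psi_i f \in \mf{m}^{\lceil (pi-\kappa)/2 \rceil}$.
\end{lem}

\begin{proof}
Give $C^q[s][[x,y]]$ the multiplicative filtration in which $\mf{m}$ has filtration $2$, the variable $s$ has filtration $-p$, and $x,y$ have filtration $1$. A series has filtration at least $c$ if all its monomials do. Write $\approx$ for congruence modulo series of filtration at least $2$. All series below have zero constant term.

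We have $F_b(u,u') \approx u+u'$ and $h_b(u) \approx u$ whenever $u,u'$ have non-negative filtration. Put $f_b(z) = F_b(z,sz^p)$. If $z,z'$ have filtration at least $1$, then
$$ f_b(z) \approx z + sz^p, \qquad f_b(z+z') \approx f_b(z) + f_b(z'). $$
Moreover, $z' \approx 0$ implies $f_b(z') \approx 0$.

It follows that if $z_0$ has filtration at least $1$ and $u \approx f_b(z_0)$, then $f_b^{-1}(u) \approx z_0$. Indeed, the iteration $z \mapsto z + u - f_b(z)$, started at $z_0$, preserves the condition $z \approx z_0$. It converges $(x,y)$-adically to $f_b^{-1}(u)$.

Applying this observation twice gives
\begin{align*}
(\psi F_0)(x,y) = f_0^{-1}\big(F_0(f_0(x),f_0(y))\big) & \approx x+y, \\
(f_{b-1}^{-1} \circ h_b \circ f_b)(x) & \approx x.
\end{align*}
These series have filtration at least $1$. So $\psi^*$ takes each coefficient of $F_0$ or $h_b$ of degree $\kappa$ to an element of filtration at least $-\kappa$. These coefficients generate $C^q$ over $\ZZ_{(p)}$, so the same holds for every element of degree $\kappa$. This is the required estimate.
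\end{proof}

\section{Lowering the height}\label{sec:lower}

Put $\mu = (p^{n-1}+1)/2$.

\begin{lem}\label{lem:hopf}
Let $(y_k)$ be a ladder for $v_n^t$, and let $i = tp^{n-1}$.
\begin{enumerate}
\item If $f$ is a homogeneous cochain with $|f| \le |y_{n-1}|$, then $\psi_i f \in \mf{m}^\mu$.
\item For $0 \le k \le n-1$, the cochain $\Pi_i y_k$ represents $\pm\delta_k \cdots \delta_{n-2}(v_{n-1}^{t-1})$ in
$$ C^\bullet/(I_k + \mf{m}^{\mu-(n-1-k)}). $$
\end{enumerate}
\end{lem}

\begin{proof}
We have $pi - |y_{n-1}| = p^{n-1}+t-1$, so (1) follows from Lemma~\ref{lem:unstable}.

By (\ref{eq:topterm}) and (\ref{eq:prism}),
$$ v_{n-1}\Pi y_{n-1} \equiv (v_n + v_{n-1}s^{p^{n-1}} - v_{n-1}^p s)^t - v_n^t \mod I_{n-1}. $$
Taking the coefficient of $s^i$ proves (2) for $k = n-1$. For $k < n-1$, part (1) and (\ref{eq:prism}) give
$$ d\,\Pi_i y_{k+1} \equiv -v_k\Pi_i y_k \mod I_k + \mf{m}^\mu. $$
Now (2) follows by descending induction, using (\ref{eq:truncated}).
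\end{proof}

\begin{prop}\label{prop:lower1}
If $t \ge 2$ and $\alpha^{(n)}_t = 0$, then $\alpha^{(n-1)}_{t-1}$ vanishes modulo $\mf{m}^{\mu-n+1}$.
\end{prop}

\begin{proof}
Write $y_0 = dz$ with $z$ homogeneous, and put $i = tp^{n-1}$. Then $\Pi_i y_0 = \psi_i z - d\,\Pi_i z$. By Lemma~\ref{lem:hopf}(1), this is a coboundary modulo $\mf{m}^\mu$. Apply Lemma~\ref{lem:hopf}(2) with $k=0$.
\end{proof}

To lower the index by two, we combine $\Pi$ with an infinitesimal prism. Let $\epsilon^2 = 0$, and let $a \ge 1$. The coordinate change with $t_a = \epsilon$, and with all other $t_k$ zero, adds $\epsilon$ to $\ell_a$ and fixes the other $\ell_k$. The coefficient of $\epsilon$ in (\ref{eq:prism}) is a Cartan formula
\begin{equation}\label{eq:cartan}
d\iota_a + \iota_a d = L_a.
\end{equation}
Here $\iota_a : C^q \rightarrow C^{q-1}$ lowers internal degree by $p^a-1$. The operator $L_a$ is the derivation which differentiates with respect to $\ell_a$ at all the vertices $F_b$ simultaneously.

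\begin{lem}\label{lem:cartan}
Let $a \ge n$.
\begin{enumerate}
\item The image of $L_a$ lies in $(p) + \mf{m}^{p^a}$.
\item Suppose that $f$ involves only $v_1, \ldots, v_n$ and $t_1, \ldots, t_{n-1}$. Then $\iota_a f = 0$ and $L_n f = p\,\partial_n f$, while $L_a f = 0$ for $a > n$.
\end{enumerate}
\end{lem}

\begin{proof}
Differentiating (\ref{eq:log}) gives
\begin{align*}
L_a v_k & = p\delta_{ak} - v_{k-a}^{p^a} - \sum_{0<i<k} p^i\ell_i \, v_{k-i}^{p^i-1} L_a v_{k-i}, \\
L_a t_k & = - t_{k-a}^{p^a} - \sum_{0<i<k} p^i\ell_i \, t_{k-i}^{p^i-1} L_a t_{k-i}.
\end{align*}
Here $\delta_{ak}$ is the Kronecker symbol, and the terms with index $k-a$ are omitted if $k \le a$. In the second formula, the $\ell_i$ belong to the vertex on the left of the slot. Since $p^i\ell_i$ is integral, the assertions about $L_a$ follow by induction on $k$.

The prism leaves the vertex $F_0$ unchanged, and the $t_k$ with $k<n$ depend only on the $\ell_k$ with $k<n$. So the prism of $f$ is independent of $\epsilon$, and $\iota_a f = 0$.
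\end{proof}

\begin{prop}\label{prop:lower2}
Suppose that $t>1$ and $t \equiv 1 \mod p^2$. If $\alpha^{(n)}_t = 0$, then $\alpha^{(n-1)}_{t-2}$ vanishes modulo $\mf{m}^{\mu-n+1}$.
\end{prop}

\begin{proof}
Put $e_0 = 0$ and $e_b = p^n + \cdots + p^{n+b-1}$ for $b>0$. Define
$$ \iota = \sum_{b \ge 0} (-1)^b s^{e_b}\iota_{n+b}, \qquad L = \sum_{b \ge 0} (-1)^b s^{e_b}L_{n+b}. $$
These sums are finite on each cochain. By (\ref{eq:psi}), $\psi$ carries the vector field $\sum (-1)^b s^{e_b}\partial/\partial\ell_{n+b}$ to $\partial/\partial\ell_n$. Hence $\iota\psi^* = \psi^*\iota_n$. Combining this with (\ref{eq:prism}) and (\ref{eq:cartan}), we obtain
$$ \iota\Pi d - d\iota\Pi = \psi^*\iota_n - \iota - L\Pi. $$

Let $i = (t-1)p^{n-1}$. Write $\Phi$ and $\Lambda$ for the coefficients of $s^i$ in $\iota\Pi$ and $L\Pi$. The integer $i$ is positive and divisible by $p^{n+1}$, so it is not one of the $e_b$. Therefore
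\begin{equation}\label{eq:Phi}
\Phi d - d\Phi = \psi_i\iota_n - \Lambda.
\end{equation}

Choose a ladder $(y_k)$ for $v_n^t$. Both $y_1$ and the coefficients of $\Pi y_1$ satisfy the hypothesis of Lemma~\ref{lem:cartan}(2), and $\partial_n\Pi y_1 = \Pi\partial_n y_1$. Applying (\ref{eq:Phi}) to $y_1$ and dividing by $p$ gives
$$ \Phi y_0 = -\Pi_i\partial_n y_1. $$
By Lemma~\ref{lem:derivative}, we may apply Lemma~\ref{lem:hopf} to the ladder $(t^{-1}\partial_n y_k)$ for $v_n^{t-1}$. Thus $\Phi y_0$ represents a unit multiple of $\delta_1 \cdots \delta_{n-2}(v_{n-1}^{t-2})$ modulo $(p) + \mf{m}^{\mu-n+2}$.

Now suppose that $y_0 = dz$ with $z$ homogeneous. The cochain $\iota_n z$ has the same internal degree as $\partial_n y_0$, so $\psi_i\iota_n z \in \mf{m}^\mu$ by Lemma~\ref{lem:hopf}(1). Also $\Lambda z \in (p)+\mf{m}^\mu$ by Lemma~\ref{lem:cartan}(1). By (\ref{eq:Phi}), $\Phi y_0$ is a coboundary modulo $(p)+\mf{m}^\mu$. Hence $\delta_1 \cdots \delta_{n-2}(v_{n-1}^{t-2})$ vanishes modulo $\mf{m}^{\mu-n+2}$. Applying $\delta_0$ and (\ref{eq:truncated}) completes the proof.
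\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $2nt \le p^{n-5}$. In particular, $n \ge 6$. The case $t=1$ is part of Theorem~\ref{thm:first}. If $p \nmid t$ and $p^2 \nmid t-1$, then Proposition~\ref{prop:direct} applies.

In the remaining cases, either $p \mid t$, or $t>1$ and $p^2 \mid t-1$. Put $t' = t-1$ in the first case, and $t' = t-2$ in the second. Suppose that $\alpha^{(n)}_t = 0$. By Proposition~\ref{prop:lower1} or \ref{prop:lower2}, the element $\alpha^{(n-1)}_{t'}$ vanishes modulo $\mf{m}^{\mu-n+1}$. Since
$$ \mu - p^{n-2} \ge \tfrac{1}{2}p^{n-2} \ge n, $$
it also vanishes modulo $\mf{m}^{p^{n-2}}$.

However, $t' \equiv -1 \mod p$ and $p$ is odd, so $p$ divides neither $t'$ nor $t'-1$. Moreover, $2(n-1)t' \le p^{(n-1)-4}$. This contradicts Proposition~\ref{prop:direct} at height $n-1$.
\end{proof}

\end{document}
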